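\documentclass[oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\LL}{\mathcal{L}}
\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_q}
\DeclareMathOperator{\spc}{sp}
\DeclareMathOperator{\cro}{cr}
\DeclareMathOperator{\nrc}{nrc}
\DeclareMathOperator{\exc}{exc}
\DeclareMathOperator{\cyc}{cyc}

\begin{document}
\begin{abstract}
  We show that the integral of any product of associated Hermite
  polynomials is the generating function for inhomogeneous matchings
  with respect to an explicit statistic. Drake conjectured such a
  formula with a different statistic; we disprove his conjecture and
  determine exactly when his formula holds. Our theorem has a
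  $q$-analogue, and extends to set partitions and derangements for the
  associated Charlier, Laguerre and Al-Salam--Chihara polynomials.
\end{abstract}

\title[Products of associated Hermites]
{The combinatorics of products of associated Hermite polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Drake \cite{Dra} modeled the \emph{associated Hermite polynomials} of
Askey and Wimp \cite{AW} by weighted matchings, and used his model to
evaluate the integral of a product of two of them. He left open the
interpretation of a product of three, and made a conjecture for any
number of factors. In Section~\ref{s:definition} we state a theorem that
interprets the integral of every product, with the factors in any order.
It rests on a linearization formula for a larger family, the associated
Al-Salam--Chihara polynomials, which we prove in
Section~\ref{s:linearizations}; the theorem itself is proved in
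Section~\ref{s:matchings}. In Section~\ref{s:conjecture} we find all the
counterexamples to Drake's conjecture, and show that no weighting of the
same kind can replace it. Section~\ref{s:derangements} interprets the
integrals for the whole larger family.

Some acquaintance with Viennot's theory \cite{Vie} will help the reader,
but the proofs use only elementary facts about $q$-binomial coefficients
and permutations. We write $[n]=\{1,\dots,n\}$,
$[n]_q=1+q+\dots+q^{n-1}$ and $(a)_n=a(a+1)\cdots(a+n-1)$, and
$\binom m2$ means $m(m-1)/2$ for every integer $m$. All our polynomial
sequences start with $p_{-1}=0$ and $p_0=1$. The \emph{integral} for such
a sequence is its moment functional $\LL$, which is determined by
$\LL(p_0)=1$ and $\LL(p_n)=0$ for $n>0$.

\section{Definitions and the main theorem}\label{s:definition}

For $n\ge0$ put
\[
  \ang{n}_c=[n]_q+c-1,
\]
so that $\ang{n}_c=c+q+\dots+q^{n-1}$ when $n\ge1$. The associated
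$q$-Hermite polynomials are given by
\begin{equation}\label{e:hermite}
  H_{n+1}=xH_n-\ang{n}_c\,H_{n-1}.
\end{equation}
At $q=1$ these are the polynomials $H_n(x;c)$ of \cite{Dra}.

Fix positive integers $n_1,\dots,n_k$ with sum $N$, and cut $[N]$ into
consecutive intervals $B_1,\dots,B_k$ of these sizes, called
\emph{blocks}. A complete matching of $[N]$ is \emph{inhomogeneous} if
each edge joins two different blocks. An edge $(l,r)$ with $l<r$
\emph{starts} at $l$ and \emph{ends} at $r$. If $l<l'<r<r'$, then the
edges $(l,r)$ and $(l',r')$ form a \emph{crossing}, and $(l,r)$ has a
\emph{right crossing} by $(l',r')$. Let $\cro(M)$ be the number of
crossings of $M$.

Drake gives weight $c$ to the edges with no right crossing. We give that
weight to a slightly larger set of edges. Call an edge that ends in the
block $B$ \emph{clear} if it has no right crossing by an edge that starts
before $B$. Our rule is the following.
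\begin{quote}
  If exactly $j$ edges end in $B$, then one of these edges is
  \emph{special} when it is clear and ends at one of the first $j$
  vertices of $B$.
\end{quote}
Let $\spc(M)$ be the number of special edges of $M$.

\begin{theorem}\label{t:main}
  For all positive integers $n_1,\dots,n_k$, in any order,
  \begin{equation}\label{e:main}
    \LL(H_{n_1}H_{n_2}\cdots H_{n_k})=\sum_M c^{\spc(M)}q^{\cro(M)},
  \end{equation}
  where $M$ runs over the inhomogeneous matchings of
  $B_1\sqcup\dots\sqcup B_k$.
\end{theorem}

Table~\ref{f:example} shows the six matchings for block sizes $2,3,1$.
Their weights add up to $c(c+q)(c+q+q^2)$, which is
$\LL(H_2H_3H_1)$.

\begin{table}[ht]
  \caption{The inhomogeneous matchings of
  $\{1,2\}\sqcup\{3,4,5\}\sqcup\{6\}$. In the fifth row, the edge $(2,4)$
  is special although it has a right crossing.}
  \label{f:example}
  \begin{tabular}{|l|l|l|}
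    \hline
    Matching & Special edges & Weight\\
    \hline
    $(1,4)(2,3)(5,6)$ & all three & $c^3$\\
    $(1,3)(2,4)(5,6)$ & $(2,4),(5,6)$ & $c^2q$\\
    $(1,5)(2,3)(4,6)$ & $(2,3),(4,6)$ & $c^2q$\\
    $(1,3)(2,5)(4,6)$ & $(4,6)$ & $cq^2$\\
    $(1,5)(2,4)(3,6)$ & $(2,4),(3,6)$ & $c^2q^2$\\
    $(1,4)(2,5)(3,6)$ & $(3,6)$ & $cq^3$\\
    \hline
  \end{tabular}
\end{table}

If $k=2$, or if every $n_i$ is $1$, the special edges are exactly those
with no right crossing. At $q=1$ these two cases are Drake's
orthogonality theorem and one of his interpretations of the moments. At
$c=1$ the theorem is due to Ismail, Stanton and Viennot \cite{ISV}, and at
$c=q=1$ it is the classical count of inhomogeneous matchings
\cite{AGV,SCV}.

\section{Linearizations}\label{s:linearizations}

It is convenient to work with more parameters than
Theorem~\ref{t:main} requires. Define $P_n$ by
\begin{equation}\label{e:P}
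  \begin{gathered}
  P_{n+1}=(x-\beta_n)P_n-\lambda_nP_{n-1},\\
  \beta_n=(qu+v)[n]_q,\qquad \lambda_n=uv\,\ang{n}_c\ang{n}_d.
  \end{gathered}
\end{equation}
For generic parameters these are, up to an affine change of variable, the
associated Al-Salam--Chihara polynomials.

The linearization coefficients will be built from one polynomial. For
$0\le i\le\min(n,h)$ and $j\ge0$, let
\begin{equation}\label{e:Phi}
  \Phi_c(n,h;i,j)=\sum_{1\le s_1<\dots<s_i\le n}\ \prod_{e=1}^i q^{s_e-e}w_e,
  \qquad
  w_e=\begin{cases}\ang{h-e+1}_c & s_e\le j,\\ [h-e+1]_q & s_e>j.\end{cases}
\end{equation}
For all other integer arguments put $\Phi_c=0$. As we shall see in
Section~\ref{s:matchings}, this counts the ways to end $i$ out of $h$
unfinished edges in a block of size $n$, when only the first $j$ vertices
of the block can produce a weight $c$.

\begin{theorem}\label{t:linearization}
  For all $n,h\ge0$,
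  \begin{equation}\label{e:linearization}
    P_nP_h=\sum_{i,j=0}^{\min(n,h)}u^iv^jq^{\binom{i-j+1}{2}}\,
    \Phi_c(n,h;i,j)\,\Phi_d(n,h;j,i)\,P_{n+h-i-j}.
  \end{equation}
\end{theorem}

For the usual Al-Salam--Chihara polynomials, the case $c=1$, an explicit
linearization formula is given in \cite[Theorem~1]{KaSZ}. We will prove
\eqref{e:linearization} by checking a partial difference equation in $n$
and $h$. That method is standard; see \cite{Ask,Mar,MS,IKZ}. The check
takes two lemmas.

First observe that separating the terms of \eqref{e:Phi} with $s_1=1$
from the others gives
\begin{equation}\label{e:first}
  \Phi_c(n+1,h;i,j)=\ang{h}_c\,\Phi_c(n,h-1;i-1,j-1)+q^i\,\Phi_c(n,h;i,j-1)
\end{equation}
for $n,h\ge0$, $j\ge1$ and every integer $i$. When $j=0$, or when $c=1$
and $j\ge0$, the polynomial $\Phi_c(n,h;i,j)$ reduces to
\[
  K(n,h,i)=\qbin ni\qbin hi\,[1]_q[2]_q\cdots[i]_q,
\]
which we take to be zero unless $0\le i\le\min(n,h)$. In particular,
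\begin{equation}\label{e:firstK}
  K(n+1,h,i)=[h]_q\,K(n,h-1,i-1)+q^iK(n,h,i)\qquad(n,h\ge0).
\end{equation}

\begin{lemma}\label{t:expansion}
  Let $\tau_t=\ang{0}_c\ang{1}_c\cdots\ang{t-1}_c$. If
  $0\le j\le\min(n,h)$, then for every integer $i$,
  \begin{equation}\label{e:expansion}
    \Phi_c(n,h;i,j)=\sum_{t=0}^j\qbin jt\,\tau_t\,K(n-t,h-t,i-t).
  \end{equation}
  Consequently $\Phi_c(n,h;i,j)=\Phi_c(h,n;i,j)$ for such $j$.
\end{lemma}

\begin{proof}
  We use induction on $j$, the case $j=0$ being immediate. Let
  $1\le j\le\min(n+1,h)$. The induction hypothesis applies to both terms
  on the right of \eqref{e:first}, so $\Phi_c(n+1,h;i,j)$ equals
  \[
    \sum_{t=0}^{j-1}\qbin{j-1}{t}\tau_t
    \Bigl(\ang{h}_cK(n-t,h-t-1,i-t-1)+q^iK(n-t,h-t,i-t)\Bigr).
  \]
  Since $\ang{h}_c=\ang{t}_c+q^t[h-t]_q$, equation \eqref{e:firstK} turns
  the expression in large parentheses into
  \[
    \ang{t}_c\,K(n-t,h-t-1,i-t-1)+q^tK(n+1-t,h-t,i-t).
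  \]
  Use $\tau_t\ang{t}_c=\tau_{t+1}$ and shift the index in the first term.
  The coefficient of $\tau_tK(n+1-t,h-t,i-t)$ becomes
  $\qbin{j-1}{t-1}+q^t\qbin{j-1}{t}=\qbin jt$, as required.
\end{proof}

\begin{lemma}\label{t:move}
  If $0\le j\le\min(n,h)$, then for every integer $i$,
  \[
    \Phi_c(n+1,h;i,j)-\Phi_c(h+1,n;i,j)
    =q^{1-i}\bigl([h]_q-[n]_q\bigr)\,\Phi_c(n,h;i-1,j).
  \]
\end{lemma}

\begin{proof}
  Suppose first that $j=0$. Both sides vanish unless
  $1\le i\le\min(n,h)+1$. In that range the left side is
  \[
    \frac{[n+1]_q[h-i+1]_q-[h+1]_q[n-i+1]_q}{[i]_q}\,K(n,h,i-1),
  \]
  and the fraction simplifies to $q^{1-i}([h]_q-[n]_q)$. This factor is
  unchanged when $n$, $h$ and $i$ are all decreased by $t$. Hence the
  general case follows by applying the case $j=0$ to each term of
  \eqref{e:expansion}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:linearization}]
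  Expanding $xP_nP_h$ in two ways shows that $G(n,h)=P_nP_h$ satisfies
  \begin{multline}\label{e:wave}
    G(n+1,h)+\beta_nG(n,h)+\lambda_nG(n-1,h)\\
    =G(n,h+1)+\beta_hG(n,h)+\lambda_hG(n,h-1)
  \end{multline}
  for $n,h\ge0$, with $G(0,h)=P_h$ and $G(-1,h)=G(n,-1)=0$. These
  conditions determine $G$ by induction on $n$. The right side of
  \eqref{e:linearization} has the same boundary values, so we need only
  show that it satisfies \eqref{e:wave}.

  Put $F(n,h;i,j)=\Phi_c(n,h;i,j)\Phi_d(n,h;j,i)$. This vanishes unless
  $0\le i,j\le\min(n,h)$, so by Lemma~\ref{t:expansion} it is always
  symmetric in $n$ and $h$. Fix $i,j\ge0$ and let
  \[
    E(n,h)=F(n+1,h;i,j)-\ang{h}_c\ang{h}_d\,F(n,h-1;i-1,j-1).
  \]
  Substitute the right side of \eqref{e:linearization} into
  \eqref{e:wave} and collect the multiples of
  $u^iv^jq^{\binom{i-j+1}{2}}P_{n+h+1-i-j}$. We find that it suffices to
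  prove
  \begin{multline}\label{e:goal}
    E(n,h)-E(h,n)=\bigl([h]_q-[n]_q\bigr)\\
    \times\Bigl(q^{j-i+1}F(n,h;i-1,j)+q^{i-j+1}F(n,h;i,j-1)\Bigr).
  \end{multline}
  Since $F(n,h;i,0)=K(n,h,i)$ and $F(n,h;0,j)=K(n,h,j)$, the cases $j=0$
  and $i=0$ are instances of Lemma~\ref{t:move}. If $i$ or $j$ exceeds
  $\min(n,h)+1$, every term is zero. So assume that
  $1\le i,j\le\min(n,h)+1$, and set
  \begin{align*}
    X&=\Phi_c(n+1,h;i,j), & Y&=\Phi_d(n+1,h;j,i),\\
    X'&=\Phi_c(h+1,n;i,j), & Y'&=\Phi_d(h+1,n;j,i),\\
    X_0&=q^i\Phi_c(n,h;i,j-1), & Y_0&=q^j\Phi_d(n,h;j,i-1).
  \end{align*}
  By \eqref{e:first},
  \[
    E(n,h)=XY-(X-X_0)(Y-Y_0)=XY_0+X_0Y-X_0Y_0.
  \]
  By Lemma~\ref{t:expansion}, exchanging $n$ and $h$ does not change $X_0$
  or $Y_0$. Therefore
  \[
    E(n,h)-E(h,n)=(X-X')Y_0+X_0(Y-Y').
  \]
  If $j\le\min(n,h)$, then Lemma~\ref{t:move} gives
  \[
    (X-X')Y_0=\bigl([h]_q-[n]_q\bigr)\,q^{j-i+1}F(n,h;i-1,j),
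  \]
  and if $j=\min(n,h)+1$, both sides of this equation are zero. The same
  argument with $(i,c)$ and $(j,d)$ exchanged shows that $X_0(Y-Y')$ is
  the other term of \eqref{e:goal}.
\end{proof}

\subsection{The Charlier and Hermite limits}

Define associated $q$-Charlier polynomials by
\[
  C_{n+1}=(x-b[n]_q)\,C_n-a\ang{n}_c\,C_{n-1}.
\]
The polynomials $H_n$ are the case $a=1$, $b=0$.

\begin{corollary}\label{t:limits}
  For all $n,h\ge0$,
  \begin{align}
    C_nC_h&=\sum_{0\le j\le i}a^jb^{i-j}q^{\binom{i-j}{2}}\qbin ij\,
    \Phi_c(n,h;i,j)\,C_{n+h-i-j},\label{e:charlier}\\
    H_nH_h&=\sum_{j\ge0}\Phi_c(n,h;j,j)\,H_{n+h-2j}.\label{e:hermite-lin}
  \end{align}
\end{corollary}

\begin{proof}
  Put $u=b/q$ and $v=a/(ud)$, and let $d\to\infty$. Then $P_n$ tends to
  $C_n$. For $0\le i,j\le\min(n,h)$, the polynomial $\Phi_d(n,h;j,i)$ has
  degree at most $j$ in $d$. Its coefficient of $d^j$ comes from the
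  sequences $s_1<\dots<s_j$ contained in $[i]$, and so equals $\qbin ij$.
  Thus \eqref{e:linearization} tends to \eqref{e:charlier}. That is a
  polynomial identity in all its parameters, and setting $a=1$, $b=0$
  gives \eqref{e:hermite-lin}.
\end{proof}

Markett \cite{Mar} evaluated the coefficients in \eqref{e:hermite-lin} by
a ${}_3F_2$ series when $q=1$, and by a ${}_3\phi_2$ series for the
$q$-analogue. The advantage of the form \eqref{e:Phi} is that its terms
can be read as matchings.

\section{Associated Hermite integrals, matchings, and set partitions}
\label{s:matchings}

Suppose that a polynomial sequence satisfies
$p_np_h=\sum_{h'}A_n(h,h')\,p_{h'}$. Multiplying in one factor at a time
gives
\begin{equation}\label{e:transfer}
  \LL(p_{n_1}\cdots p_{n_k})
  =\sum_{\substack{h_0,\dots,h_k\ge0\\ h_0=h_k=0}}\ \prod_{m=1}^k A_{n_m}(h_{m-1},h_m).
\end{equation}
We will match this sum by building our objects from left to right, as in
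Viennot's histories \cite{Vie}, but a whole block at a time. An edge is
\emph{open} if it has started and its end has not yet been chosen, and
$h_m$ will be the number of open edges after the block $B_m$. The
\emph{positions} in a block of size $n$ are numbered $1$ to $n$.

\begin{lemma}\label{t:closing}
  Suppose that $h$ edges, with distinct starting points, are open on
  reaching the block $B$, and that $i\le h$ of them are to end at the
  positions $s_1<\dots<s_i$ of $B$. Give weight $q$ to each right crossing
  of an edge ending in $B$ by an edge starting before $B$. Give weight $c$
  to each clear edge that ends at one of the first $j$ positions of $B$.
  Then the total weight of the ways to choose the edges ending at
  $s_1,\dots,s_i$ is the product $w_1\cdots w_i$ of \eqref{e:Phi}.
\end{lemma}

\begin{proof}
  At position $s_e$, exactly $h-e+1$ of the original edges are still open.
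  Number them $0,1,\dots,h-e$ from right to left by their starting points.
  If we end edge number $g$ here, then the edges starting before $B$ that
  give it a right crossing are those numbered $0,\dots,g-1$. In
  particular, it is clear exactly when $g=0$. The choices therefore have
  total weight $c+q+\dots+q^{h-e}$ if $s_e\le j$, and
  $1+q+\dots+q^{h-e}$ otherwise.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
  Suppose that $h$ edges are open on reaching a block $B$ of size $n$. To
  continue an inhomogeneous matching through $B$, choose positions
  $s_1<\dots<s_j$, end one of those $h$ edges at each of them, and start a
  new edge at every other position. This leaves $n+h-2j$ open edges. Each
  inhomogeneous matching comes from exactly one sequence of such choices
  that begins and finishes with no open edges.

  Charge each crossing to the block in which its left edge ends. The right
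  edge of a crossing charged to $B$ starts either before $B$ or in $B$.
  Lemma~\ref{t:closing}, with $i=j$, accounts for the crossings of the
  first kind and for the special edges. Every edge that starts in $B$ ends
  beyond $B$, so the edge ending at $s_e$ has exactly $s_e-e$ right
  crossings of the second kind. The total weight of the choices in $B$ is
  thus $\Phi_c(n,h;j,j)$, and the theorem follows from
  \eqref{e:hermite-lin} and \eqref{e:transfer}.
\end{proof}

\subsection{Set partitions}

A set partition $\pi$ of $[N]$ is \emph{inhomogeneous} if it has no
singleton parts and no part has two elements in the same block. Its edges
join consecutive elements of each part. Crossings and clear edges are
defined as for matchings. An edge ending in $B$ is \emph{special} if it is
clear and ends at one of the first $j$ vertices of $B$, where now $j$ is
the number of parts whose largest element lies in $B$.

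\begin{theorem}\label{t:partitions}
  For all positive integers $n_1,\dots,n_k$,
  \[
    \LL(C_{n_1}\cdots C_{n_k})
    =\sum_\pi a^{|\pi|}\,b^{N-2|\pi|}\,c^{\spc(\pi)}q^{\cro(\pi)},
  \]
  where $\pi$ runs over the inhomogeneous partitions and $|\pi|$ is the
  number of parts.
\end{theorem}

The case $c=1$ is due to Anshelevich \cite{Ans}; Kim, Stanton and Zeng
\cite{KiSZ} proved it combinatorially.

\begin{proof}
  Give weight $a$ to the largest element of each part, and weight $b$ to
  each element that is neither smallest nor largest in its part. Suppose
  that $h$ edges are open on reaching a block of size $n$. Choose the set
  $S=\{s_1<\dots<s_i\}$ of positions where edges end, and the $j$-element
  subset $T\subseteq S$ of positions that are largest in their parts.
  These vertices contribute $a^jb^{i-j}$. New edges start at all positions
  outside $T$, so $n+h-i-j$ edges are open afterwards.

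  The crossings charged to this block that Lemma~\ref{t:closing} does not
  cover correspond to the pairs $p<s$ with $p\notin T$ and $s\in S$. There
  are $\sum_e(s_e-e)$ such pairs with $p\notin S$, and $\binom{i-j}{2}$
  with $p,s\in S\setminus T$. The remaining pairs have $p\in S\setminus T$
  and $s\in T$; summed over all $T$, they contribute $\qbin ij$. We obtain
  the coefficient in \eqref{e:charlier}, and \eqref{e:transfer} finishes
  the proof.
\end{proof}

\section{Drake's conjecture}\label{s:conjecture}

Throughout this section $q=1$. Let $\nrc(M)$ be the number of edges of $M$
with no right crossing. The conjecture in \cite[Section~2]{Dra} is that
\begin{equation}\label{e:drake}
  \LL(H_{n_1}\cdots H_{n_k})=\sum_M c^{\nrc(M)}
\end{equation}
whenever $n_1\le\dots\le n_k$, the sum being over inhomogeneous matchings.

Consider three blocks of size $4$. Exactly two edges end in the middle
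block, and the last block contributes $(c)_4$ under either weighting. The
middle block contributes as follows, according to the positions at which
its two edges end:
\[
  \begin{array}{c|cccc}
    & \{1,2\} & \{1,3\}\text{ or }\{1,4\} & \{2,3\}\text{ or }\{2,4\} & \{3,4\}\\
    \hline
    \spc & (c+3)(c+2) & 3(c+3) & 3(c+3) & 12\\
    \nrc & (c+3)(c+2) & 3(c+3) & 12 & 12
  \end{array}
\]
So $\LL(H_4^3)=(c)_4\,(c^2+17c+54)$, in agreement with Markett's formula,
while the right side of \eqref{e:drake} is $(c)_4\,(c^2+11c+60)$. The
conjecture is therefore false, and no other ordering of the blocks can
repair it. Theorem~\ref{t:main} lets us say exactly when it fails.

\begin{theorem}\label{t:classification}
  For blocks in any order, \eqref{e:drake} holds as an identity in $c$ if
  and only if no inhomogeneous matching has a block in which at least two
  edges end and at least one edge starts.

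  If $k\ge2$ and $n_1\le\dots\le n_k$, then \eqref{e:drake} holds if and
  only if
  \[
    N\text{ is odd},\qquad\text{or}\qquad n_{k-1}\le2,\qquad\text{or}\qquad
    n_1+\dots+n_{k-1}\le n_k+2.
  \]
\end{theorem}

\begin{proof}
  Suppose that an edge ending at position $s$ of a block has no right
  crossing. Then it is clear, and no edge starts at an earlier position of
  that block. So at least $s$ edges end in the block, and our edge is
  special. Hence $\nrc(M)\le\spc(M)$ for every $M$. Comparing the
  derivatives of \eqref{e:main} and \eqref{e:drake} at $c=1$, we see that
  \eqref{e:drake} holds if and only if no special edge of any
  inhomogeneous matching has a right crossing.

  Call a block of a matching \emph{bad} if at least two edges end there
  and at least one starts there. If a special edge has a right crossing,
  the crossing edge starts in the block where the special edge ends. The
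  special edge then ends at position $2$ or later, so the block is bad.
  Conversely, suppose that $B$ is bad in some matching. In the
  construction of Section~\ref{s:matchings} we may keep $h_0,\dots,h_k$
  and change the choices in $B$, so that its first vertex starts an edge
  and its second vertex ends the rightmost-starting edge that was open on
  reaching $B$. That edge is special and has a right crossing. This proves
  the first statement.

  Now let $n_1\le\dots\le n_k$. If $N$ is odd there are no matchings. A
  bad block has at least three vertices and is not the last block, so
  there is none if $n_{k-1}\le2$. If $n_1+\dots+n_{k-1}\le n_k+2$, then at
  most one edge ends outside $B_k$, and again there is none.

  Suppose that all three conditions fail. Write $n=n_{k-1}$, $p=n_k$ and
  $\ell=n_1+\dots+n_{k-2}$. Then $n\ge3$, and $\ell+n\ge p+4$ because $N$
  is even. Put
  \[
    h=\min(\ell,\,p+n-2),\qquad j=(h+n-p)/2.
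  \]
  Then $h\equiv\ell\pmod 2$, and $j$ is an integer with $2\le j\le n-1$
  and $j\le h$. We can join pairs of vertices from different blocks among
  $B_1,\dots,B_{k-2}$ until exactly $h$ of their vertices are unmatched.
  Indeed, if $h=\ell$ there is nothing to do. Otherwise $h\ge p$, so more
  than $h$ unmatched vertices cannot all lie in one block. Join $j$ of the
  $h$ unmatched vertices to $B_{k-1}$, and join the $h+n-2j=p$ vertices
  that remain to $B_k$. In this matching $B_{k-1}$ is bad.
\end{proof}

The smallest counterexamples have $N=10$; one is $(1,3,3,3)$. The example
$(3,3,4)$ that motivates the conjecture in \cite{Dra} satisfies the last
condition of the theorem with equality.

In Drake's weighting, and in its mirror image, two edges of weight $c$
never cross. Special edges may cross, and this cannot be avoided.

\begin{proposition}\label{t:nogo}
  Take three blocks of size $2m$, where $m\ge8$. It is impossible to
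  choose a set $Z(M)$ of pairwise noncrossing edges in each inhomogeneous
  matching $M$ so that $\LL(H_{2m}^3)=\sum_Mc^{|Z(M)|}$.
\end{proposition}

\begin{proof}
  We have $\LL(H_{2m}^3)=(c)_{2m}\,\Phi_c(2m,2m;m,m)$. In \eqref{e:Phi},
  the sequence $1,\dots,m$ contributes $(c+m)_m$. The $m^2$ sequences with
  exactly one entry greater than $m$ each have leading term
  $(m+1)c^{m-1}$, and all others have lower degree. The coefficient of
  $c^{3m-1}$ in the integral is therefore
  \[
    m(2m-1)+\tfrac12m(3m-1)+m^2(m+1)=m^3+\tfrac92m^2-\tfrac32m,
  \]
  which exceeds $12m^2$ when $m\ge8$.

  On the other hand, a matching with $|Z(M)|=3m-1$ becomes noncrossing
  when one edge is deleted, and there are $3(2m)^2=12m^2$ possibilities
  for that edge. Once it is chosen, the rest of the matching is forced.
  The sizes of what remains of the blocks determine how many edges end in
  the middle block; those ends must precede all the starts in that block;
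  and a noncrossing matching is determined by its starting points. So at
  most $12m^2$ matchings have weight $c^{3m-1}$.
\end{proof}

\section{Associated Al-Salam--Chihara integrals and derangements}
\label{s:derangements}

We now interpret Theorem~\ref{t:linearization} with all of its parameters.
A \emph{derangement} of $B_1\sqcup\dots\sqcup B_k$ is a permutation
$\sigma$ of $[N]$ such that $p$ and $\sigma(p)$ always lie in different
blocks. Draw an \emph{upper} edge $(p,\sigma(p))$ when $p<\sigma(p)$, and
a \emph{lower} edge $(\sigma(p),p)$ when $\sigma(p)<p$. As before, every
edge starts at its left endpoint and ends at its right endpoint. Let
$\exc(\sigma)$ be the number of upper edges. Following Corteel \cite{Cor},
let $\cro(\sigma)$ count the pairs $(l,r),(l',r')$ of upper edges with
$l<l'\le r<r'$, together with the pairs of lower edges with $l<l'<r<r'$.

An edge ending in $B$ is \emph{clear} if it has no right crossing by an
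edge on the same side that starts before $B$. Each side then sets the
number of eligible vertices for the other:
\begin{quote}
  Suppose that $i$ upper edges and $j$ lower edges end in $B$. One of
  these upper edges is \emph{special} if it is clear and ends at one of
  the first $j$ vertices of $B$. One of these lower edges is
  \emph{special} if it is clear and ends at one of the first $i$ vertices
  of $B$.
\end{quote}
Let $\spc^+(\sigma)$ and $\spc^-(\sigma)$ count the special upper and
lower edges.

\begin{theorem}\label{t:derangements}
  For all positive integers $n_1,\dots,n_k$, the polynomials \eqref{e:P}
  satisfy
  \begin{equation}\label{e:derangements}
    \LL(P_{n_1}\cdots P_{n_k})=\sum_\sigma
    u^{\exc(\sigma)}v^{N-\exc(\sigma)}
    c^{\spc^+(\sigma)}d^{\spc^-(\sigma)}q^{\cro(\sigma)},
  \end{equation}
  where $\sigma$ runs over the derangements of $B_1\sqcup\dots\sqcup B_k$.
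\end{theorem}

\begin{proof}
  Every vertex has one image and one preimage. So an upper edge starts at
  a vertex exactly when no lower edge ends there, and a lower edge starts
  there exactly when no upper edge ends there.

  Suppose that $h$ upper and $h$ lower edges are open on reaching a block
  of size $n$. Choose any set $S=\{s_1<\dots<s_i\}$ of positions at which
  upper edges end and any set $T=\{t_1<\dots<t_j\}$ at which lower edges
  end. The edges ending here contribute $u^iv^j$. New upper edges start
  outside $T$ and new lower edges start outside $S$, so $n+h-i-j$ edges of
  each kind are open afterwards.

  Apply Lemma~\ref{t:closing} to the upper edges, and again to the lower
  edges with $i$ and $j$ exchanged and $d$ in place of $c$. This accounts
  for the special edges and for all crossings charged to the block, except
  those whose right edge starts in the block. The number of the latter is
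  \[
    \#\{(p,s): s\in S,\ p\notin T,\ p\le s\}
    +\#\{(p,t): t\in T,\ p\notin S,\ p<t\}.
  \]
  Each pair $(s,t)\in S\times T$ satisfies exactly one of $t\le s$ and
  $s<t$. So this number equals
  \[
    \sum_{e=1}^is_e+\sum_{e=1}^j(t_e-1)-ij
    =\sum_{e=1}^i(s_e-e)+\sum_{e=1}^j(t_e-e)+\binom{i-j+1}{2}.
  \]
  The sums over $S$ and $T$ now separate, and their product gives the
  coefficient in \eqref{e:linearization}. The theorem follows from
  \eqref{e:transfer}.
\end{proof}

The case $c=d=1$ is the theorem of Kasraoui, Stanton and Zeng \cite{KaSZ},
which Hwang, Kim, Oh and Yu \cite{HKOY} later proved with an involution.
Translating $x$ does not change the integral of a product, so the case
$q=u=v=1$, $c=\nu+1$, $d=\nu+\alpha+1$ covers the monic associated
Laguerre polynomials of \cite{AW}, whose recurrence coefficients are
$2n+2\nu+\alpha+1$ and $(n+\nu)(n+\nu+\alpha)$.

The theorem appears to be new even for polynomials that are not
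associated. Pan and Zeng \cite{PZ} study the $(q,y)$-Laguerre polynomials
\[
  L_{n+1}=\bigl(x-y[n+\alpha+1]_q-[n]_q\bigr)L_n-y[n]_q[n+\alpha]_q\,L_{n-1},
\]
and prove for integers $\alpha\ge0$ that their linearization coefficients
are polynomials in $y$ and $q$ with nonnegative integer coefficients.
Interpretations by derangements were known for $\alpha=0$ \cite{KaSZ} and
for $q=1$ \cite{Zen}. Here is one for the general case.

\begin{corollary}\label{t:panzeng}
  For every integer $\alpha\ge0$,
  \[
    \LL(L_{n_1}\cdots L_{n_k})=\sum_\sigma y^{\exc(\sigma)}\,
    [\alpha+1]_q^{\,\spc^+(\sigma)}\,
    q^{\cro(\sigma)+\alpha(\exc(\sigma)-\spc^+(\sigma))}.
  \]
\end{corollary}

\begin{proof}
  Take $u=yq^\alpha$, $v=d=1$ and $c=q^{-\alpha}[\alpha+1]_q$. Then
  $\ang{n}_c=q^{-\alpha}[n+\alpha]_q$, and comparing recurrences gives
  $L_n(x)=P_n(x-y[\alpha+1]_q)$.
\end{proof}

\subsection{A second model, with cycles}

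Foata and Zeilberger \cite{FZ} and Zeng \cite{Zen} interpret the Laguerre
and Meixner integrals using the number of cycles $\cyc(\sigma)$. Their
formulas correspond to $c=1$ in the next theorem.

\begin{theorem}\label{t:cycles}
  When $q=1$, equation \eqref{e:derangements} remains true with
  $\cyc(\sigma)$ in place of $\spc^-(\sigma)$.
\end{theorem}

\begin{proof}
  Build $\sigma$ as before, and charge each cycle to the block that
  contains its largest element. On reaching a block $B$ of size $n$, the
  earlier vertices form some finished cycles and $h$ directed paths. Each
  path is entered by an open lower edge and left by an open upper edge.

  Fix $i,j\le\min(n,h)$, and first end $i$ upper edges in $B$. These
  choices have total weight $u^i\Phi_c(n,h;i,j)$. Following the paths
  backwards, each choice links $i$ vertices of $B$ to $i$ of the open
  lower edges. Next we end $j$ lower edges, which amounts to choosing a
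  matching with $j$ pairs between the $n$ vertices of $B$ and the $h$ open
  lower edges. The cycles charged to $B$ are the alternating cycles that
  this matching forms with the $i$ links; a pair that coincides with a
  link counts as a cycle.

  Write $d=1+(d-1)$, so that we may mark any set of these cycles and give
  weight $d-1$ to each marked one. Suppose that the marked cycles use $t$
  links. There are $\binom it$ choices for those links. The marked cycles
  form a permutation of them, so they have total weight $(d-1)_t$. The
  rest of the matching can be chosen in $K(n-t,h-t,j-t)$ ways. By
  Lemma~\ref{t:expansion} at $q=1$, the sum over $t$ is $\Phi_d(n,h;j,i)$.
  Hence the lower edges contribute $v^j\Phi_d(n,h;j,i)$, whichever upper
  edges were chosen, and we again obtain the coefficient in
  \eqref{e:linearization}.
\end{proof}

\section{Remaining questions and future directions}

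Drake's proof for two factors is a sign-reversing involution, and ours is
not: it passes through the difference equation \eqref{e:wave}. It would be
interesting to find an involution that proves Theorem~\ref{t:main}. A
first step might be a bijection that exchanges two adjacent blocks and
preserves both $\spc$ and $\cro$. The theorem shows that one exists.

One may also ask how far beyond \eqref{e:P} such a rule can go. De
M\'edicis and Stanton \cite{MS} express the linearization coefficients for
an arbitrary three-term recurrence as sums over paths, weighted by
differences of the recurrence coefficients. We do not know a direct rule
on inhomogeneous matchings or partitions that works in that generality and
reduces to the one given here.

\begin{thebibliography}{HKOY20}

\bibitem[Ans05]{Ans}
M.~Anshelevich, \emph{Linearization coefficients for orthogonal
polynomials using stochastic processes}, Ann. Probab. \textbf{33} (2005),
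114--136.

\bibitem[Ask70]{Ask}
R.~Askey, \emph{Linearization of the product of orthogonal polynomials},
Problems in Analysis, Princeton Univ. Press, 1970, pp.~131--138.

\bibitem[AW84]{AW}
R.~Askey and J.~Wimp, \emph{Associated Laguerre and Hermite polynomials},
Proc. Roy. Soc. Edinburgh Sect. A \textbf{96} (1984), 15--37.

\bibitem[AGV82]{AGV}
R.~Azor, J.~Gillis, and J.~D. Victor, \emph{Combinatorial applications of
Hermite polynomials}, SIAM J. Math. Anal. \textbf{13} (1982), 879--890.

\bibitem[Cor07]{Cor}
S.~Corteel, \emph{Crossings and alignments of permutations}, Adv. in Appl.
Math. \textbf{38} (2007), 149--163.

\bibitem[Dra09]{Dra}
D.~Drake, \emph{The combinatorics of associated Hermite polynomials},
European J. Combin. \textbf{30} (2009), 1005--1021; arXiv:0709.0987.

\bibitem[FZ88]{FZ}
D.~Foata and D.~Zeilberger, \emph{Laguerre polynomials, weighted
derangements, and positivity}, SIAM J. Discrete Math. \textbf{1} (1988),
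425--433.

\bibitem[HKOY20]{HKOY}
B.-H. Hwang, J.~S. Kim, J.~Oh, and S.-H. Yu, \emph{On linearization
coefficients of $q$-Laguerre polynomials}, arXiv:2001.01930 (2020).

\bibitem[IKZ13]{IKZ}
M.~E.~H. Ismail, A.~Kasraoui, and J.~Zeng, \emph{Separation of variables
and combinatorics of linearization coefficients of orthogonal
polynomials}, J. Combin. Theory Ser. A \textbf{120} (2013), 561--599.

\bibitem[ISV87]{ISV}
M.~E.~H. Ismail, D.~Stanton, and G.~Viennot, \emph{The combinatorics of
$q$-Hermite polynomials and the Askey--Wilson integral}, European J.
Combin. \textbf{8} (1987), 379--392.

\bibitem[KaSZ11]{KaSZ}
A.~Kasraoui, D.~Stanton, and J.~Zeng, \emph{The combinatorics of
Al-Salam--Chihara $q$-Laguerre polynomials}, Adv. in Appl. Math.
\textbf{47} (2011), 216--239; arXiv:0810.3232.

\bibitem[KiSZ06]{KiSZ}
D.~Kim, D.~Stanton, and J.~Zeng, \emph{The combinatorics of the
Al-Salam--Chihara $q$-Charlier polynomials}, S\'em. Lothar. Combin.
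\textbf{54} (2006), Art.~B54i.

\bibitem[Mar94]{Mar}
C.~Markett, \emph{Linearization of the product of symmetric orthogonal
polynomials}, Constr. Approx. \textbf{10} (1994), 317--338.

\bibitem[MS96]{MS}
A.~de M\'edicis and D.~Stanton, \emph{Combinatorial orthogonal
expansions}, Proc. Amer. Math. Soc. \textbf{124} (1996), 469--473.

\bibitem[PZ20]{PZ}
Q.~Pan and J.~Zeng, \emph{Combinatorics of $(q,y)$-Laguerre polynomials
and their moments}, S\'em. Lothar. Combin. \textbf{81} (2020), Art.~B81e;
arXiv:1901.00907.

\bibitem[SCV85]{SCV}
M.~de Sainte-Catherine and G.~Viennot, \emph{Combinatorial interpretation
of integrals of products of Hermite, Laguerre and Tchebycheff
polynomials}, Lecture Notes in Math., vol.~1171, Springer, 1985,
pp.~120--128.

\bibitem[Vie83]{Vie}
G.~Viennot, \emph{Une th\'eorie combinatoire des polyn\^omes orthogonaux
g\'en\'eraux}, lecture notes, Universit\'e du Qu\'ebec \`a Montr\'eal,
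1983.

\bibitem[Zen92]{Zen}
J.~Zeng, \emph{Weighted derangements and the linearization coefficients of
orthogonal Sheffer polynomials}, Proc. London Math. Soc. (3) \textbf{65}
(1992), 1--22.

\end{thebibliography}
\end{document}
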